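\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\title{Divergence of Fourier series near $L^1$: rates of growth and Orlicz classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\EE{\mathbb E}
\def\HH{\mathbf H}
\def\II{\mathbf I}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
We compare two critical exponents: that of the almost everywhere growth $(\log n)^b$ of the Fourier sums of integrable functions, and that of almost everywhere convergence in $L(\log L)^a$. The second is shown to be exactly the exponent of the weak type $(1,1)$ norms of partial sums along arithmetic progressions. We deduce that the two coincide as soon as one of them takes one of the conjectured values $1/2$ and $1$.
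\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be integrable on $\TT=\RR/\ZZ$ and let $S_nf$ be the partial sums of its Fourier series. By Kolmogorov's theorem they may diverge almost everywhere, and there are two classical ways to measure this failure. One may ask how fast they can grow, or how much integrability restores convergence. This leads to the \emph{Hardy exponent} and the \emph{Orlicz exponent}:
\begin{align*}
\alpha_H&=\inf\{b\ge0;\ S_nf(x)=O((\log n)^b)\text{ a.e., for every }f\in L^1(\TT)\},\\
\alpha_O&=\inf\{a\ge0;\ S_nf\to f\text{ a.e., for every }f\in L(\log L)^a\}.
\end{align*}
The first one is the critical exponent for a weak type maximal inequality on $L^1(\TT)$. An inequality of this kind, with exponent $1+\veps$, is what replaces the Carleson--Hunt theorem in the multifractal analysis of Bayart and Heurteaux \cite{BH}, which is our starting point. The known bounds are the following.

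\begin{theorem}\label{THMKNOWN}
$1/2\le\alpha_H\le\alpha_O\le1$.
\end{theorem}

These inequalities are due respectively to Konyagin \cite{Kon00}, to Tandori (see \cite{Mas}) and to Sj\"olin \cite{Sjo}; the bound $\alpha_H\le1$ goes back to Hardy \cite{Har}. Both ends have been refined. Antonov \cite{Ant} proved convergence in $L\log L\log\log\log L$, and the recent preprint \cite{OAI} reaches $L\log L$. Gabdullin \cite{Gab} obtained every growth $o(\sqrt{\log n})$. Hardy conjectured that his estimate is sharp, which would give $\alpha_H=1$. A conjecture of Konyagin \cite{Kon06} would give $\alpha_H=1/2$.

Tandori's inequality turns fast growth into divergence. To our knowledge, a converse is available only for classes defined by an integral modulus of continuity (Totik, and Masyutin \cite{Mas}). Such a condition bounds the degree of the polynomials which approximate $f$. An Orlicz condition bounds only their height. Two questions thus remain.

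\medskip
{\bf Question 1: is convergence near $L^1$ decided by finitely many partial sums of integrable functions?} Let $A(m,D)$ be the best constant in
$$\Big|\Big\{x\in\TT;\ \max_{0\le j\le m}|S_{jD}f(x)|>\lambda\Big\}\Big|\le A(m,D)\frac{\|f\|_1}{\lambda},$$
and let $A(m)=\sup_{D\ge1}A(m,D)$. Hardy's problem is about $A(m,1)$. Allowing an arbitrary step gives exactly the Orlicz exponent.

\begin{theorem}\label{THMAP}
$$\alpha_O=\limsup_{m\to+\infty}\frac{\log A(m)}{\log\log m}.$$
\end{theorem}

\medskip
{\bf Question 2: would a solution of Hardy's problem settle the convergence problem?} We have to remove the step $D$. This can be done at a cost which vanishes at both ends of $[1/2,1]$.

\begin{theorem}\label{THMMAIN}
There is an absolute constant $C_0$ such that
$$\alpha_H-\frac12\ \le\ \alpha_O-\frac12\ \le\ \big(1+C_0(1-\alpha_O)\big)\Big(\alpha_H-\frac12\Big).$$
\end{theorem}

\begin{corollary}
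\begin{enumerate}[(i)]
\item Fourier series converge almost everywhere in $L(\log L)^{1/2+\veps}$ for every $\veps>0$ if and only if $S_nf=O((\log n)^{1/2+\veps})$ almost everywhere for every $f\in L^1(\TT)$ and every $\veps>0$.
\item They converge almost everywhere in $L(\log L)^a$ for some $a<1$ if and only if, for some $b<1$, every $f\in L^1(\TT)$ satisfies $S_nf=O((\log n)^b)$ almost everywhere.
\end{enumerate}
\end{corollary}

At the level of exponents, each of the two conjectures on $L^1(\TT)$ is therefore equivalent to the corresponding sharp form of Carleson's theorem. We do not determine the exponents, nor narrow the interval $[1/2,1]$.

Section \ref{SECAP} contains the easier half of Theorem \ref{THMAP}. The other half is proved in Section \ref{SECCONV}, using a covering theorem for large spectra obtained in Section \ref{SECSPEC}. Theorem \ref{THMMAIN} is proved in Section \ref{SECDIV}.

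\section{Partial sums along arithmetic progressions}\label{SECAP}

We write $e(t)=e^{2\pi it}$ and $e_\xi(t)=e(\xi t)$. The conjugate function of $g$ is $\tilde g$. We use the Fej\'er kernel $F_Q=\sum_{|k|<Q}(1-|k|/Q)e_k$ and the de la Vall\'ee Poussin kernel $V_m=2F_{2m}-F_m$. The constants $C,c>0$ may change from line to line. We shall need Stein's maximal principle \cite{Ste}: if $a\ge0$, if the $T_n$ are convolutions with trigonometric polynomials and if $\sup_n|T_nf|<+\infty$ a.e. for every $f\in L(\log L)^a$, then
\begin{equation}\label{EQSTEIN}
\big|\{\sup\nolimits_n|T_nf|>1\}\big|\le C\int_\TT|f|\log^a(e+|f|),
\end{equation}
with $C$ independent of $f$.

A family $(g_j)_{|j|\le m}$ of functions on $\TT$ will be called \emph{admissible} if, for some measurable $G$,
$$g_j(y)=\int_\TT G(y,\theta)e(-j\theta)\,d\theta\quad\text{and}\quad\sup_y\int_\TT|G(y,\theta)|\,d\theta\le1.$$
The Riesz theorem in $L^{\log m}$ then gives, for $m\ge16$,
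\begin{equation}\label{EQRIESZ}
\big\|\max\nolimits_j|\tilde g_j|\big\|_2\le C\log m.
\end{equation}
Taking the supremum over admissible families, we set
$$\Gamma(m)=1+\sup\int_\TT\max_{|j|\le m}|\tilde g_j|,\qquad\alpha=\limsup_{m\to+\infty}\frac{\log\Gamma(m)}{\log\log m}.$$
If $\alpha_P$ denotes the upper limit in Theorem \ref{THMAP}, we are going to show that $\alpha\le\alpha_P\le\alpha_O\le\alpha$. Our first lemma produces admissible families.

\begin{lemma}\label{LEMCODE}
Let $d,p\ge1$. There are probability densities $R_z$ on $\TT$, $z\in\TT^d$, such that every $u\in\ZZ^d$ with $\|u\|_\infty\le p$ satisfies
$$\widehat{R_z}(j_u)=c_u\,e(-u\cdot z)\quad\text{for all }z,$$
for some $c_u\in[1/2,1]$ and some integer $j_u$ with $|j_u|\le(4dp)^d$.
\end{lemma}
\begin{proof}
Let $Q=2dp$ and $R_z(\theta)=\prod_{i=1}^dF_Q((2Q)^{i-1}\theta-z_i)$. Expansions in base $2Q$ with digits in $(-Q,Q)$ are unique. So $\int R_z=1$, and we take $j_u=\sum u_i(2Q)^{i-1}$ and $c_u=\prod(1-|u_i|/Q)$.
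\end{proof}

\begin{lemma}\label{LEMAP}
For $m\ge16$ we have $\Gamma(m)\le CA(6m)\log\log m$; hence $\alpha\le\alpha_P$. If the functions of an admissible family are constant on each of $L$ equal arcs, then
$$\int_\TT\max_{|j|\le m}|\tilde g_j|\le CA(6L^2m^2,1)\log\log m.$$
\end{lemma}
\begin{proof}
Let $D\ge1$. We convolve $G$ with $F_D$ in $y$ and with $V_m$ in $\theta$, and we multiply by $e(2m\theta)$. The resulting polynomial $G'$ satisfies $\|G'\|_1\le3$. Thus, for some $\tau$, $f(y)=G'(y,2Dy+\tau)$ satisfies $\|f\|_1\le3$. Let $\Pi$ be the projection on the nonpositive frequencies. For $i=j+2m$,
$$|S_{2iD}f-S_{(2i-1)D}f|=|\Pi(F_D*g_j)|.$$
Since $2\Pi g=g+\hat g(0)-i\tilde g$, the function $\max_j|F_D*\tilde g_j|$ has weak $L^1$ norm at most $CA(6m,D)$. We integrate this bound between the levels $1$ and $\log^2m$, and we use (\ref{EQRIESZ}) above. This gives
$$\int_\TT\max_j|F_D*\tilde g_j|\le CA(6m,D)\log\log m.$$
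The first assertion follows by letting $D\to+\infty$. For the second, $|\hat g_j(k)|\le L/|k|$ implies $\|g_j-F_D*g_j\|_2^2\le CL^2/D$, and we take $D=L^2m$.
\end{proof}

\begin{proposition}\label{PROPEASY}
If $a>\alpha_O$, then $A(m)\le C_a(\log m)^a$ for $m\ge16$. Hence $\alpha_P\le\alpha_O$.
\end{proposition}
\begin{proof}
Fix $D$, and let $f\ge0$ with $\|f\|_1\le1$. Consider the maximal dyadic intervals on which the mean of $f$ exceeds $1$, and let $J$ run over their halves. Let $k_J$ be the uniform density on the set of those $u$ which point from $J$ towards the other half and satisfy $|u|\le|J|/m$ and $\dist(Du,\ZZ)\le m^{-2}$. This set has measure at least $|J|m^{-3}$. Put
$$f_J=f\mathbf 1_J,\qquad b=\sum_J(f_J-f_J*k_J),\qquad g=f-b.$$
Then $0\le g\le8m^3$ and $\|g\|_1=\|f\|_1$. By (\ref{EQSTEIN}), $\sup_n|S_ng|\le1$ outside a set of measure $C_a(\log m)^a\|f\|_1$.

Let $n=jD$ with $|j|\le m$. Since $\|k_Je_n-k_J\|_1\le2\pi/m$, the function $be_n$ is within $C\|f\|_1/m$, in $L^1$, of
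$$b'=\sum_J\big(f_Je_n-(f_Je_n)*k_J\big).$$
By the smoothness of the conjugate kernel, the integral of $|\tilde b'|$ outside $\bigcup3J$ is at most $C\|f\|_1/m$. Together with Kolmogorov's weak type inequality, this shows that $|\widetilde{be_n}|\le1$ for all these $n$ outside a set of measure $C\|f\|_1$. Finally $|S_nb|\le|\widetilde{be_n}|+|\widetilde{be_{-n}}|+\|b\|_1$. We obtain
$$\big|\{\max\nolimits_{j\le m}|S_{jD}f|>5\}\big|\le C_a(\log m)^a\|f\|_1,$$
which is also true when $\|f\|_1>1$. The result follows by homogeneity.
\end{proof}

\section{Covering the large spectrum by cubes}\label{SECSPEC}

The \emph{cube} of dimension $d$ generated by a list $\Delta=(\gamma_1,\dots,\gamma_d)$ of real numbers is
$$\langle\Delta\rangle=\Big\{\sum u_i\gamma_i;\ u_i\in\{-1,0,1\}\Big\}.$$
Take a probability density bounded by $e^h$. By Chang's lemma \cite{Cha}, the frequencies where its Fourier transform exceeds $q$ lie in a cube of dimension $Ch/q^2$. Bloom \cite{Blo} placed a proportion $cq$ of them in a cube of dimension $Ch/q$. We need $q$ to be a negative power of $h$, and the dimension to be $h^{1+o(1)}$. On the other hand, we can afford many cubes.

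\begin{proposition}\label{PROPSPEC}
Let $h$ be a large integer, $L=\log h$, and let $P$ be a probability measure on $\TT$ with density at most $e^h$. Then $\Lambda=\{k\in\ZZ;\ |\hat P(k)|\ge h^{-10}\}$ is covered by at most $\exp(CL^{4/3})$ cubes of dimension at most $h\exp(CL^{2/3})$.
\end{proposition}

We denote by $\HH$ and $\II$ the Shannon entropy and the mutual information. All random variables in this section take finitely many values.

\begin{lemma}\label{LEMEXTRACT}
Let $\eta\in\Lambda_1\subset\ZZ$, $X\in\ZZ$ and $W$ be random variables, with $\Lambda_1$ finite. Suppose that
$$\log|\Lambda_1|-\HH(\eta|W),\qquad\II(\eta;X|W),\qquad\II(\eta;X+\eta|W),\qquad\HH(X|W)$$
are bounded respectively by $d,u,v,r\ge1$. There are $\Lambda_2\subset\Lambda_1$ with $|\Lambda_2|\ge e^{-Cd}|\Lambda_1|$ and probability vectors $\rho,\rho'$ on $\ZZ$ with $|\operatorname{supp}\rho|\le e^{Cr}$ such that
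$$\sum_x\min\big(\rho(x),e^{Cv}\rho'(x+k)\big)\ge e^{-Cu}\quad\text{for every }k\in\Lambda_2.$$
\end{lemma}
\begin{proof}
We condition on a value of $W$ for which the four quantities are at most $5d,5u,5v,5r$. Let $p_\eta,p_X,\rho'$ be the laws of $\eta,X,X+\eta$, and $p(\cdot|k)$ that of $X$ given $\eta=k$. The four quantities are the expectations of
$$\log\big(|\Lambda_1|p_\eta(\eta)\big),\quad\log\frac{p(X|\eta)}{p_X(X)},\quad\log\frac{p(X|\eta)}{\rho'(X+\eta)},\quad\log\frac1{p_X(X)},$$
whose negative parts have expectation at most $1$. With probability at least $1/2$, these variables are thus bounded by $48d,48u,48v,48r$. Let $\Lambda_2$ be the set of $k$ such that this event has probability at least $1/4$ given $\eta=k$. Then $p_\eta(\Lambda_2)\ge1/4$, so that $|\Lambda_2|\ge e^{-48d}|\Lambda_1|/4$. Let $\rho$ be $p_X$ conditioned on $\{p_X\ge e^{-48r}\}$. For $(k,x)$ in the event, the minimum in the statement is at least $e^{-48u}p(x|k)$.
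\end{proof}

In the proof below, conditioning an exchangeable sequence on a prefix is a device which also appears in the compression lemma of \cite{OAI}. Conditioning on a sum of two copies comes from \cite{GGMT}.

\begin{proof}[Proof of Proposition \ref{PROPSPEC}]
By Parseval's identity, $|\Lambda|\le e^{2h}$. It is therefore enough to show that a proportion $\exp(-CL^{4/3})$ of any nonempty $\Lambda_0\subset\Lambda$ lies in one cube of the required dimension, and to iterate.

\emph{First step.} Let $\Lambda_1$ consist of at least a quarter of $\Lambda_0$, the values of $\hat P$ on $\Lambda_1$ lying in one quadrant. Let $\nu$ be uniform on $\Lambda_1$. Then $\int|\hat\nu|\,dP\ge h^{-10}/2$, and H\"older's inequality gives
$$\sum_s\nu^{*3h}(s)^2=\int_\TT|\hat\nu|^{6h}\ge e^{-E},\qquad E=ChL.$$
Fix $s$ with $\nu^{*3h}(s)\ge e^{-E}$. Let $(\eta_1,\dots,\eta_{3h})$ be uniform among the sequences in $\Lambda_1$ with sum $s$. By exchangeability, the nonnegative numbers
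$$a_i=\log|\Lambda_1|-\HH(\eta_{i+1}|\eta_1,\dots,\eta_i)$$
are nondecreasing. Their sum is at most $E$, whence $a_{2h}\le CL$. Moreover, the sum of a block of the $\eta_i$ is also a function of the other ones. Its entropy is thus bounded by the mutual information of the block and its complement, which is at most $E$.

Let $M=\lceil hL^{-1/3}\rceil$. Choose integers $i\in[0,h)$ and $l\in[0,M)$ uniformly and independently, and set
$$W=(i,l,\eta_1,\dots,\eta_i),\qquad X=\eta_{i+1}+\dots+\eta_{i+l},\qquad\eta=\eta_{i+l+1}.$$
Then $\log|\Lambda_1|-\HH(\eta|W)\le CL$ and $\HH(X|W)\le E$. Telescoping, first in $i$ and then in $l$, we get
\begin{gather*}
\II(\eta;X|W)\le\EE(a_{i+l}-a_i)\le Ma_{2h}/h\le CL^{2/3},\\
\II(\eta;X+\eta|W)-\II(\eta;X|W)=\HH(X+\eta|W)-\HH(X|W)\le E/M\le CL^{4/3}.
\end{gather*}
Lemma \ref{LEMEXTRACT} provides $\Lambda_2,\rho,\rho'$, with $|\Lambda_2|\ge e^{-CL}|\Lambda_0|$ and $\HH(\rho)\le ChL$. For $k\in\Lambda_2$, the measure $\rho_k=\min(\rho,e^v\rho'(\cdot+k))$ has mass at least $e^{-u}$, where $u=CL^{2/3}$ and $v=CL^{4/3}$.

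\emph{Second step.} From now on $\eta$ is uniform on $\Lambda_2$. Let $n=\lceil Le^u\rceil$, let $N_i$ have law $\rho^{*2^in}$ and be independent of $\eta$, and put $\psi_i=\II(\eta;\eta+N_i)$. We claim that $\psi_0\le CL^{4/3}$. Given $\eta=k$, we split the law of $N_0$ as
$$\rho^{*n}=(\rho-\rho_k)^{*n}+\mu_k,\qquad0\le\mu_k\le n\,\rho_k*\rho^{*(n-1)}.$$
Revealing which part is used costs at most $\log2$. The first part has mass at most $1/h$, so it contributes at most $h^{-1}\log|\Lambda|\le2$. On the second part, the conditional law of $k+N_0$ is bounded by $2ne^v\rho'*\rho^{*(n-1)}$, which does not depend on $k$. It contributes at most $\log(2ne^v)$, and the claim follows.

\emph{Third step.} The sequence $(\psi_i)$ is nonincreasing, so $\psi_i-\psi_{i+1}\le CL^{2/3}$ for some $i\le L^{2/3}$. Let $X,X'$ be copies of $N_i$, with $\eta,X,X'$ independent, and let $W=\eta+X+X'$. By the chain rule,
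$$\II(\eta;X|W)=\II(\eta;X+\eta|W)=\psi_i-\psi_{i+1}.$$
Moreover $\II(\eta;W)\le CL^{4/3}$ and $\HH(X)\le2^in\HH(\rho)\le r:=h\exp(CL^{2/3})$. We apply Lemma \ref{LEMEXTRACT} again. It gives $\Lambda_3$ with $|\Lambda_3|\ge\exp(-CL^{4/3})|\Lambda_0|$ and new vectors $\rho,\rho'$ such that
$$\sum_x\sqrt{\rho(x)\rho'(x+k)}\ge\delta:=\exp(-CL^{2/3})\quad\text{for }k\in\Lambda_3.$$
We restrict $\rho'$ to $\operatorname{supp}\rho+\Lambda$ and we set
$$F=\Big(\sum_x\sqrt{\rho(x)}\,e_{-x}\Big)\Big(\sum_x\sqrt{\rho'(x)}\,e_x\Big).$$
Then $\|F\|_1\le1$, $\|F\|_\infty\le e^{Cr}$ and $\hat F\ge\delta$ on $\Lambda_3$. We end as in \cite{Cha}. Let $\Delta$ be a maximal subset of $\Lambda_3$ with no nontrivial relation with coefficients in $\{-1,0,1\}$, so that $\Lambda_3\subset\langle\Delta\rangle$. Rudin's inequality \cite{Rud} says that $\|\sum_{k\in\Delta}e_k\|_r\le C\sqrt{r|\Delta|}$. Since $\|F\|_{r/(r-1)}\le C$, we get $\delta|\Delta|\le C\sqrt{r|\Delta|}$, that is $|\Delta|\le Cr\delta^{-2}$.
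\end{proof}

\section{Almost everywhere convergence in $L(\log L)^a$}\label{SECCONV}

\subsection{Strategy}
We work on $\RR$, where $M$ denotes the uncentered maximal operator, $H$ the convolution with $\mathrm{p.v.}\,1/x$, and
$$H_t^\xi f(x)=\mathrm{p.v.}\int_{|x-y|<t}\frac{f(y)e(-\xi y)}{x-y}\,dy.$$
We fix $\beta>\alpha$, an integer $h$ which is large in terms of $\beta$, and a function $f$ which vanishes outside $[0,1)$ and satisfies
\begin{equation}\label{EQF}
1\le f\le e^h\text{ on }[0,1),\qquad\int f\le3.
\end{equation}

\begin{proposition}\label{PROPHEIGHT}
The set of $x\in[0,1)$ such that $Mf(x)\le3$ and $\sup_{\xi\in\ZZ}|H(fe_{-\xi})(x)|>2h^\beta$ has measure at most $C/h$.
\end{proposition}

The number of scales is not bounded. We first show that the large local Fourier coefficients of $f$ all come from a small family of intervals. On each of them, Proposition \ref{PROPSPEC} reduces the problem to cubes, which are controlled by $\Gamma$. The small coefficients are then handled by time-frequency analysis. We set
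$$q=h^{-8},\qquad R=h^{13},\qquad n=h^{31}.$$
For a dyadic interval $J\subset[0,1)$, let $P_J$ be the probability measure proportional to $f\mathbf 1_J$, and let $\Lambda_J=\{\zeta\in\RR;\ |\hat P_J(\zeta)|\ge q/2\}$. We write $P=P_{[0,1)}$. Observe that $|J|\le3P(J)$.

\subsection{The stopping intervals}
\begin{lemma}\label{LEMSTOP}
There are families $\mathcal S_0\subset\mathcal S$ of dyadic intervals, with $[0,1)\in\mathcal S$,
$$\sum_{S\in\mathcal S}|S|\le h^C,\qquad\sum_{S\in\mathcal S_0}|S|\le\frac C{hR},$$
and the following property. If $|\hat P_J(\eta)|\ge q$, then $J$ is contained in some $S\in\mathcal S$ such that either $S\in\mathcal S_0$ or $\dist(\eta,\Lambda_S)\le1/(q|J|)$.
\end{lemma}
\begin{proof}
Generation after generation, we attach a list $\Delta_J$ to each $J$. We start from the list $\Delta$ of its parent (the empty list for $[0,1)$). As long as $\Delta$ has fewer than $n$ terms and some $\eta$ satisfies
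$$|\hat P_J(\eta)|\ge q,\qquad\dist(\eta,\langle\Delta\rangle)\ge4^n/|J|,$$
we append $\eta$ to it. We then record $\varphi=\mathbf 1_J\re(we_{-\eta})$, where $|w|=1$ and $\int\varphi\,dP\ge qP(J)$.

Let $\Phi=\prod(1+q\varphi/2)$, the product being taken over the records of finitely many generations. When $\varphi$ is recorded, the product of the previous factors is, on $J$, an exponential sum with frequencies in $\langle\Delta\rangle$ and coefficients of total modulus at most $2^n$. The new factor thus changes the integral by at most $2^{-n}|J|$. Each point belongs to at most $n$ records, so $\int_0^1\Phi\le2$. By Jensen's inequality, $\int\log\Phi\,dP\le h+\log2$. Using $\log(1+u)\ge u-u^2$, we find
$$\sum_{\rm records}P(J)\le8h/q^2.$$
Let $\mathcal S_0$ consist of the maximal intervals whose list has $n$ terms. Their total length is at most $24h/(q^2n)=24/(hR)$.

The lists of the intervals containing a point $y$ stabilize to some $(\gamma_i)$. Let $Z(y)$ be the vector of the $\gamma_iy$ mod $1$, rounded down to multiples of $n^{-2}$ and completed by zeros to length $n$. Under $P$ we have $\HH(Z)\le2n\log n$. Let $N_J(y)$ be the dyadic interval of length $8^{-n}|J|$ containing $y$. We say that $J$ is \emph{unstable} if, under $P_J$, the law of $(Z,N_J)$ is at $\ell^1$-distance more than $q/8$ from the product of the law of $Z$ and the uniform law. If $Y_g$ denotes the first $g$ binary digits of $y$, the sequence
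$$u_g=\II(Z;Y_g)+g\log2-\HH(Y_g)$$
increases from $0$ to at most $\HH(Z)+h$. By Pinsker's inequality, the unstable intervals of generation $g$ have total $P$-measure at most $Cq^{-2}(u_{g+3n}-u_g)$. The sum over $g$ is at most $h^C$.

We now define $\mathcal S$, starting from $[0,1)$. The children of $S\in\mathcal S$ are the maximal $J\subsetneq S$ such that the list grows at $J$, or $J$ is unstable, or the laws of $Z$ under $P_J$ and $P_S$ are at distance more than $q/8$. The first two kinds have been counted. By Pinsker's inequality, the children of the third kind have total $P$-measure at most
$$Cq^{-2}\Big(P(S)\HH_{P_S}(Z)-\sum_{J\text{ child of }S}P(J)\HH_{P_J}(Z)\Big),$$
and the sum over $S$ telescopes. Hence $\sum|S|\le h^C$.

Let finally $|\hat P_J(\eta)|\ge q$, and let $S$ be the smallest member of $\mathcal S$ containing $J$. We may assume that $J\ne S$ and that $\Delta_J$ has fewer than $n$ terms. Then $\Delta_J=\Delta_S$, and $|\eta-\zeta|<4^n/|J|$ for some $\zeta\in\langle\Delta_S\rangle$. Up to $C/n$, the function $e_{-\zeta}$ is a function of $Z$ on $S$, and $e_{\zeta-\eta}$ is a function of $N_J$ on $J$. Since $J$ satisfies none of the three stopping conditions,
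$$\Big|\hat P_J(\eta)-\hat P_S(\zeta)\cdot\frac1{|J|}\int_Je_{\zeta-\eta}\Big|\le\frac q4+\frac Cn\le\frac q2.$$
Both factors of the product thus have modulus at least $q/2$. This gives $\zeta\in\Lambda_S$ and $|\eta-\zeta|\le1/(q|J|)$.
\end{proof}

\subsection{The large coefficients}
The next lemma is a John--Nirenberg inequality, proved in the usual way. It makes the number of cubes harmless.

\begin{lemma}\label{LEMJN}
Let $\Lambda$ be a cube of dimension $d$, $\Gamma=\Gamma((4d)^d)$, $Q$ an interval and $k\ge1$ an integer. Then
$$\Big|\Big\{x\in Q;\ Mf(x)\le3,\ \sup_{t\le|Q|}\max_{\zeta\in\Lambda}|H_t^\zeta f(x)|>Ck\Gamma\Big\}\Big|\le2^{-k}|Q|.$$
\end{lemma}
\begin{proof}
Put $T_Q=\max_{\zeta\in\Lambda}|H(f\mathbf 1_{3Q}e_{-\zeta})|$. We claim that, if $Q$ meets $\{Mf\le3\}$, the set $E_Q=\{x\in Q;\ T_Q(x)>C\Gamma\}$ has measure at most $|Q|/8$.

We rescale $3Q$ to $[0,1/2]$ and we take the Calder\'on--Zygmund intervals $I$ of $f\mathbf 1_{3Q}$ at a large constant height $\lambda$. Let $(\gamma_i)$ generate $\Lambda$ and let $z(y)=(\gamma_iy)_i$. With the densities of Lemma \ref{LEMCODE} for $p=1$, consider $\mathbf 1_{3Q}(y)f(y)R_{z(y)}(\theta)$. We average it in $y$ over each $I$ and we divide by $2\lambda$. This defines an admissible family which contains the good parts of all the $f\mathbf 1_{3Q}e_{-\zeta}$, up to the factors $c_u/2\lambda$. Since $1/t-\pi\cot\pi t$ is bounded for $|t|\le1/2$, the maximum of their Hilbert transforms has integral at most $C\Gamma$ on $Q$. Outside $\bigcup3I$, the transforms of all the bad parts are bounded by $C\sum_I|I|\dist(x,I)^{-2}\int_If$, whose integral there is at most $C$. This proves the claim.

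Let $Q'$ run over the maximal dyadic subintervals of $Q$ in which $E_Q$ has density more than $1/4$. Then $\sum|Q'|\le|Q|/2$. Suppose that $Mf(x)\le3$ and that $J\ni x$ is a dyadic subinterval of $Q$, not strictly contained in any $Q'$. The density of $E_Q$ in $J$ is at most $1/2$, so some $x'\in J$ lies outside $E_Q\cup E_J$. Comparing the kernels at $x$ and $x'$, we get
$$\max_{\zeta\in\Lambda}|H(f\mathbf 1_{3Q\setminus3J}e_{-\zeta})(x)|\le C\Gamma.$$
We iterate in those $Q'$ which meet $\{Mf\le3\}$. Outside a set of measure $2^{-k}|Q|$, we obtain the bound $Ck\Gamma$ for every dyadic $J\ni x$. An integral over $s<|x-y|<t$ is the difference of two such terms, up to $CMf(x)$. It remains to let $s\to0$.
\end{proof}

\begin{corollary}\label{CORLARGE}
There is a set $E$ with $|E|\le C/h$ and the following property. Let $x\notin E$ with $Mf(x)\le3$, and let $S\in\mathcal S$ with $\dist(x,S)\le R|S|$. Then $S\notin\mathcal S_0$, and $|H_t^\xi f(x)|\le h^\beta$ whenever $\xi\in\ZZ$, $t\le R|S|$ and $\dist(\xi,\Lambda_S)\le R/t$.
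\end{corollary}
\begin{proof}
We first put in $E$ the intervals $(2R+1)S$, $S\in\mathcal S_0$. Let $S\in\mathcal S$. Since $|\hat P_S|$ is $2\pi|S|$-Lipschitz, each point of $\Lambda_S$ is within $1/|S|$ of a multiple $\zeta$ of $q/(32|S|)$ with $|\hat P_S(\zeta)|\ge q/4$. On a circle of length $32|S|/q$, the measure $P_S$ has normalized density at most $e^{2h}$. By Proposition \ref{PROPSPEC}, these $\zeta$ are covered by $\exp(C\log^{4/3}h)$ cubes of dimension $h^{1+o(1)}$.

We apply Lemma \ref{LEMJN}, with $k=\lceil\log^2h\rceil$, to each cube and to each of the $2R+1$ intervals of length $|S|$ which form $(2R+1)S$. The exceptional sets, summed over $S$, have measure at most $1/h$. Outside them, $|H_s^\zeta f(x)|\le h^{\alpha+o(1)}$ for $s\le|S|$. Given $\xi$ and $t$, we choose $\zeta$ with $|\xi-\zeta|\le2R/t$. Then
$$|H_t^\xi f(x)|\le|H_{t/R}^\zeta f(x)|+C(\log R)Mf(x)\le h^\beta.\qedhere$$
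\end{proof}

\subsection{The small coefficients}
We recall what we need from Lacey and Thiele \cite{LT}. Let $\phi$ be a Schwartz function such that $\hat\phi\ge0$ is supported in $[-0.1,0.1]$ and equals $1$ on $[-0.09,0.09]$. A \emph{grid} is the set of the dyadic rectangles $p=I_p\times\omega_p$ of area $1$, called tiles, dilated by $(2^\kappa,2^{-\kappa})$ for some $\kappa\in[0,1]$ and then translated. Let $\ell_p$ and $c_p$ be the length and the center of $I_p$. Let $\omega_p^+$ be the upper half of $\omega_p$ and $\zeta_p$ the center of its lower half. Put
$$\phi_p(y)=\ell_p^{-1/2}\phi\big((y-c_p)/\ell_p\big)e(\zeta_py).$$
A finite set $\mathbf P$ of tiles of one grid has \emph{energy} at most $\veps$ if $\sum_{p\in T}|\langle f,\phi_p\rangle|^2\le\veps^2|I|$ whenever $T\subset\mathbf P$, the $I_p$ lie in an interval $I$ and the $\omega_p^+$ have a common point. In that case, for any measurable function $N$,
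\begin{equation}\label{EQLT}
\int_0^1\Big|\sum_{p\in\mathbf P}\langle f,\phi_p\rangle\phi_p(x)\mathbf 1_{\omega_p^+}(N(x))\Big|\,dx\le C\veps\log\Big(2+\frac{\|f\|_2}\veps\Big).
\end{equation}
Indeed, the mass and energy lemmas of \cite[Section 3]{LT} split $\mathbf P$ into families of trees indexed by $k\in\ZZ$, with tops of total length $C4^{-k}$, mass $C\min(4^k,1)$ and energy $\min(2^k\|f\|_2,\veps)$. Their tree lemma bounds each contribution by the product of these three numbers.

Inequality (\ref{EQLT}) remains true if the sum is restricted to $\ell_p>t(x)$, for any measurable $t>0$. To see this, let $\ell$ be the least length of the grid which exceeds $t(x)$. Let $N'(x)$ be the left endpoint of the frequency interval of length $1/\ell$ containing $N(x)$. The restricted sum is the difference of the full sums for $N$ and $N'$.

We call a tile \emph{heavy} if $I_p\subset\{Mf>h\}$. We call it \emph{resonant} if there are $\eta\in\omega_p$ and a dyadic $J\subset[0,1)$ with
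$$|\hat P_J(\eta)|\ge q\quad\text{and}\quad|J|\ge h^{-4}\big(\ell_p+\dist(c_p,J)\big).$$

\begin{lemma}\label{LEMENERGY}
A finite set of tiles with $\ell_p\le1$ and $|c_p|\le2$, none of which is heavy or resonant, has energy at most $Ch^{-3}$.
\end{lemma}
\begin{proof}
Let $T$ and $I$ be as above, and let $\eta$ be a common point of the $\omega_p^+$. The function $\rho(y)=\min_{p\in T}(\ell_p+|y-c_p|)$ is $1$-Lipschitz, and at most $4$ on $[0,1)$. We partition $[0,1)$ into the maximal dyadic $J$ with $|J|\le4h^{-4}\inf_J\rho$. By maximality, $|J|\ge h^{-4}\sup_J\rho$. No tile is resonant, so $|\hat P_J(\eta)|<q$. No tile is heavy, so $\int_Jf\le2h\sup_J\rho\le2h^5|J|$.

Write $fe_{-\eta}=g+b$, where $g$ is obtained by averaging over each $J$. Then $|g|\le2h^{-3}$. Let $\psi_p=\phi_pe_{-\eta}$. These functions have disjoint spectra at different scales, hence satisfy Bessel's inequality. Using it for $g\mathbf 1_{3I}$, and the decay of $\phi$ for the rest of $g$, we get $\sum_T|\langle g,\psi_p\rangle|^2\le Ch^{-6}|I|$.

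Let $u_p(y)=\ell_p/(\ell_p+|y-c_p|)$, so that $u_p\le\ell_p/\rho$ and $|\psi_p'|\le C\ell_p^{-3/2}u_p^6$. Since $b$ has mean zero on each $J$,
$$|\langle b,\psi_p\rangle|\le Ch^{-4}\ell_p^{1/2}w_p,\qquad w_p:=\frac1{\ell_p}\int f\frac\rho{\ell_p}u_p^6\le Ch.$$
Moreover, summing first over the tiles of each length $\ell$,
$$\sum_{p\in T}\frac\rho{\ell_p}u_p^4\le C\sum_\ell\min\Big(\frac\rho\ell,\frac\ell\rho\Big)\le C.$$
It follows that
$$\sum_T\ell_pw_p\le C\int f(y)\Big(1+\frac{\dist(y,I)}{|I|}\Big)^{-2}dy\le Ch|I|,$$
and therefore that $\sum_T|\langle b,\psi_p\rangle|^2\le Ch^{-6}|I|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROPHEIGHT}]
It suffices to treat a measurable choice $\xi(x)$ with finitely many integer values. Let $O$ run over the components of $\{Mf>h\}$; we have $\sum|O|\le C/h$. We consider only the points $x\in[0,1)$ with $Mf(x)\le3$ which lie outside $E$ and $\bigcup3O$.

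Let $t(x)$ be the supremum of the $t\le1$ such that some $S\in\mathcal S$ satisfies
\begin{equation}\label{EQREACH}
\dist(x,S)\le R|S|,\qquad t\le R|S|,\qquad\dist(\xi(x),\Lambda_S)\le R/t.
\end{equation}
Since $0\in\Lambda_{[0,1)}$, the function $t(x)$ is bounded below by a positive constant. By Corollary \ref{CORLARGE}, $|H_{t(x)}^{\xi(x)}f(x)|\le h^\beta$. To estimate the integral over $|x-y|>t(x)$, we fix a grid and we consider
$$B(x)=\sum_{t(x)<\ell_p\le1}\langle f,\phi_p\rangle\phi_p(x)\mathbf 1_{\omega_p^+}(\xi(x)).$$
As $Mf(x)\le3$, each term is at most $C_k(1+|x-c_p|/\ell_p)^{-k}$, for every $k$. So the tiles with $\ell_p\le r$ and $|x-c_p|\ge s\ge r$ contribute at most $C_k(r/s)^k$. We distinguish four kinds of tiles.
\begin{itemize}
\item Those with $|c_p|>2$ contribute at most $C$.
\item The heavy ones contribute at most $C\sum_O(|O|/\dist(x,O))^2$, whose integral over the points considered is at most $C/h$.
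\item Let $p$ be a resonant tile occurring in $B(x)$, and let $S$ be given by Lemma \ref{LEMSTOP}. Then $\ell_p+\dist(c_p,S)\le h^4|S|$. If we had $\dist(x,S)\le R|S|$, then $S\notin\mathcal S_0$ and $\dist(\xi(x),\Lambda_S)\le(1+h^{12})/\ell_p$. Thus (\ref{EQREACH}) would hold for $t=\ell_p>t(x)$, which is impossible. The resonant tiles therefore contribute at most
$$C_k\sum_{S;\ \dist(x,S)>R|S|}\Big(\frac{h^4|S|}{\dist(x,S)}\Big)^k.$$
The integral of this function is at most $C_kh^CRh^{-9k}\le1/h$, for a suitable absolute $k$.
\item By Lemma \ref{LEMENERGY} and the restricted form of (\ref{EQLT}), the contribution of the other tiles has integral at most $Ch^{-2}$.
\end{itemize}
Hence $(|B|-C)_+$ has integral at most $C/h$ over the points considered, for every grid.

We now average over the translations of the grid, then over $\kappa$. Let $w(u)=\int_{1/4}^{3/4}\hat\phi(v-u)^2dv$, a smooth function supported in $(0,1)$. The sum over the tiles of length $\ell$ averages to the multiplier $\zeta\mapsto w(\ell(\xi-\zeta))$. So $B$ averages to a constant times the integral of these multipliers over $t(x)<\ell\le1$, with respect to $d\ell/\ell$. The range $\ell>1$ would add at most $C\|f\|_1$. The multiplier $\int_t^{+\infty}w(\ell(\xi-\zeta))\,d\ell/\ell$ has compact support and is smooth, except for a jump at $\xi$. Its kernel is $O(1/t)$, and equals $c'e(\xi y)/y+O(t/y^2)$ for $|y|>t$, with $c'\ne0$. Consequently
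$$\Big|\int_{|x-y|>t(x)}\frac{f(y)e(-\xi(x)y)}{x-y}\,dy\Big|\le C\,\EE_{\rm grids}|B(x)|+CMf(x),$$
which is bounded by a constant outside a set of measure $C/h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMAP}]
It remains to show that $\alpha_O\le\alpha$. Let $\alpha<\beta<a$ and let $F\in L(\log L)^a$ be nonnegative. Let $F_j$ be the restriction of $F$ to $\{2^{j-1}<\log F\le2^j\}$, so that $\sum_{j\ge1}2^{ja}\|F_j\|_1<+\infty$. For large $j$, the function $f=(1+2^{ja}F_j)\mathbf 1_{[0,1)}$ satisfies (\ref{EQF}) with $h=2^{j+1}$, and $|\{Mf>3\}|\le C2^{ja}\|F_j\|_1$. For $x\in(0,1)$, the expression of the Dirichlet kernel gives
$$\sup_n|S_nf(x)|\le C\sup_{\xi\in\ZZ}|H(fe_{-\xi})(x)|+C_x\|f\|_1.$$
By Proposition \ref{PROPHEIGHT} and the Borel--Cantelli lemma, almost every $x$ satisfies $\sup_n|S_nF_j(x)|\le C2^{-j(a-\beta)}$ for all large $j$. The functions $F_j$ and $F-\sum_jF_j$ are bounded, so their Fourier series converge almost everywhere \cite{Car}. By dominated convergence in $j$, $S_nF\to F$ almost everywhere.
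\end{proof}

\section{Rapid divergence for integrable functions}\label{SECDIV}

A family which nearly attains $\Gamma(m)$ may oscillate at arbitrarily many scales, while a polynomial of degree $n$ has only $\log n$ of them. We first replace the family by a short martingale. We then chain copies of this martingale until the number of scales is no longer an obstacle. The passage between martingales and the conjugate function is in the spirit of \cite{Bou}.

\subsection{Martingales with few turns}
Let $K$ be an antisymmetric bilinear form on a real vector space. A \emph{scheme} is a martingale with values in this space, indexed by a finite tree, in which some nodes are marked as \emph{turns}. A turn $\mu$ has four equally likely children $\mu^i$, $i\in\ZZ/4\ZZ$, and its gain is
$$\frac14\sum_iK(\mu^i,\mu^{i+1})=\frac14\sum_iK(\mu^i-\mu,\mu^{i+1}-\mu).$$
The \emph{gain} of the scheme is the expected sum of the gains of its turns. The next lemma uses Krylov's idea of smoothing a value function \cite{Kry}.

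\begin{lemma}\label{LEMWALK}
Let $\sigma$ be an antisymmetric form of norm at most $1$ on $\RR^n$, and let $0<\veps<1/2$. Let $dX_t=b_t\,dB_t^1+a_t\,dB_t^2$, where $B$ is a planar Brownian motion, and suppose that $|X_t|\le1$ up to a stopping time $T$. There is a scheme of the form $\EE(X|\text{node})$, with $X$ distributed as $X_T$, whose expected number of turns is at most $(n/\veps)^C$ and whose gain is at least $s-20\veps$, where $s=2\EE\int_0^T\sigma(a_t,b_t)\,dt$.
\end{lemma}
\begin{proof}
Fix $r\in(0,1)$. A \emph{walk} is a scheme in the open ball of radius $3$ in which every nonterminal node $y$ is a turn, with children $y+u,y+v,y-u,y-v$ and $|u|^2+|v|^2=r^2$. Such a turn gains $\sigma(u,v)$. The expected number of turns of a walk is at most $18/r^2$, so its gain is at most $9$. We denote by $Y$ its terminal value.

Let $\varphi$ be $\veps^{-1}$-Lipschitz with $\varphi(0)=0$. Let $V(y)$ be the supremum of $\text{gain}+\EE\varphi(Y)$ over the walks starting at $y$. The function $V$ is lower semicontinuous, $|V|\le C/\veps$, $V\ge\varphi$, and for $|y|<2$,
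$$V(y)\ge\sigma(u,v)+\tfrac14\big(V(y+u)+V(y+v)+V(y-u)+V(y-v)\big).$$
Let $V_1$ be the convolution of $V$ with a product of smooth probability densities supported in $[-\veps^2/n,\veps^2/n]$. On the unit ball, $V_1$ satisfies the same inequality and $V_1\ge\varphi-\veps$. Its third derivative is at most $(n/\veps)^C$ on the ball of radius $2$. If $r$ is a suitable power of $\veps/n$, Taylor's formula and homogeneity give, on the unit ball and for all $u,v$,
$$2\sigma(u,v)+\tfrac12\big(D^2V_1(u,u)+D^2V_1(v,v)\big)\le\veps(|u|^2+|v|^2).$$
By It\^o's formula, $s+\EE\varphi(X_T)\le\sup V+2\veps$. Thus, for every $\varphi$, some walk satisfies
$$\text{gain}+\EE\varphi(Y)-\EE\varphi(X_T)\ge s-3\veps.$$
The functions $\varphi$, restricted to the closed ball, form a compact convex set. By the minimax theorem, one finite mixture of walks satisfies this inequality for all $\varphi$, with $4\veps$. By Kantorovich--Rubinstein duality, its terminal value can be coupled with a copy $X$ of $X_T$ so that its gain is at least $s-4\veps+w/\veps$, where $w=\EE|X-Y|$.

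On a fixed tree, the gain is a quadratic form of the terminal variable. It has norm at most $1$ on $L^2$, by orthogonality of the increments. Replacing $Y$ by $X$ changes it by at most $4\|X-Y\|_2\le8\sqrt w\le w/\veps+16\veps$.
\end{proof}

Let now $\Omega$ be a finite set, $h=\log|\Omega|\ge1$, and let $K:\Omega^2\to[-1,1]$ be antisymmetric. We extend $K$ bilinearly to signed measures, and we consider schemes of probability measures on $\Omega$. By Pinsker's inequality, the gain of a turn is at most twice its mean decrease of entropy. So every such scheme has gain at most $2h$.

\begin{proposition}\label{PROPTURNS}
There is an absolute constant $\kappa\ge1$ with the following property. Let $\mu$ be a measurable map from $\TT$ to the probability measures on $\Omega$, such that $\int_\TT K(\mu,\tilde\mu)\ge\tau h$ with $0<\tau\le1/2$. Then some scheme has gain at least $\tau h/4$ and at most $h\tau^{-\kappa}$ turns on each branch.
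\end{proposition}
\begin{proof}
We extend $\mu$ harmonically to the unit disk, discarding the coordinates which vanish identically. Let $\mu_t$, $b_t$, $a_t$ be the values of $\mu$, $\partial_1\mu$, $\partial_2\mu$ along a Brownian motion started at $0$ and stopped on the circle. Write $\|a\|_\nu^2=\sum_\omega a(\omega)^2/\nu(\omega)$. It\^o's formula and the Cauchy--Riemann equations give
$$\int_\TT K(\mu,\tilde\mu)=2\EE\int K(a_t,b_t)\,dt,$$
and the drift of $\HH(\mu_t)$ is $-\frac12(\|a_t\|_{\mu_t}^2+\|b_t\|_{\mu_t}^2)$. Let $\delta=c\tau$, with $c$ small. We cut time into periods, a period ending when $\mu_t$ has moved by $\delta^{36}$ in $\ell^1$. By Pinsker's inequality, their expected number is at most $3h\delta^{-72}$.

Consider a period, which we denote by $[0,T]$. On $L^2(\mu_0)$, the operator with kernel $K$ has Hilbert--Schmidt norm at most $1$. Its singular vectors $X_1,\dots,X_n$ with singular values larger than $\delta^2$ satisfy $n\le\delta^{-4}$ and $\|X_i\|_\infty\le\delta^{-2}$. With $X=(X_i)$, we can thus write
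$$K(\omega,\omega')=\sigma(X(\omega),X(\omega'))+K_1(\omega,\omega'),$$
where $\sigma$ is antisymmetric of norm at most $1$, $|X|\le\delta^{-4}$ and $|K_1|\le2\delta^{-8}$. The sum of the fourth powers of the singular values of $K_1$ on $L^2(\nu)$ is the integral, against $\nu^{\otimes4}$, of a function bounded by $16\delta^{-32}$. It is at most $\delta^4$ for $\nu=\mu_0$. Therefore
\begin{equation}\label{EQK1}
|K_1(a,b)|\le3\delta\|a\|_\nu\|b\|_\nu\quad\text{whenever }\|\nu-\mu_0\|_1\le\delta^{36}.
\end{equation}

We apply Lemma \ref{LEMWALK} to $\delta^4\int X\,d\mu_t$, with $\veps=\delta^{81}$. We draw $\mu_T$ according to its conditional law given $\int X\,d\mu_T$, and we consider the scheme $\EE(\mu_T|\text{node})$. It starts at $\mu_0$ and stays within $\delta^{36}$ of it. At a turn $\nu$ we have $\nu^i\le4\nu$, so that $\|\nu^i-\nu\|_\nu^2$ is bounded by a constant times the relative entropy. We use (\ref{EQK1}) both for this scheme and for $\mu_t$. The gain of the scheme is then at least
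$$2\EE\int_0^TK(a_t,b_t)\,dt-C\delta\,\EE\big(\HH(\mu_0)-\HH(\mu_T)\big)-20\delta^{73}.$$
Its expected number of turns is at most $\delta^{73}/\lambda$, where $\lambda=\delta^C$.

Let $U(\nu)$ be the supremum of $\text{gain}-\lambda\EE(\text{number of turns})$ over the schemes starting at $\nu$. Then $0\le U\le2h$, and $U$ is concave since the other nodes cost nothing. By Jensen's inequality, $U(\mu_0)-\EE U(\mu_T)$ is at least the last displayed quantity minus $\delta^{73}$. Summing over the periods, we find that $U\ge\tau h-C\delta h\ge3\tau h/4$ at the initial measure.

Hence some scheme has gain at least $\tau h/2$ and at most $2h/\lambda$ turns on average. We stop it after $N=\lceil16h/(\lambda\tau)\rceil$ turns. This happens before its end with probability at most $\tau/8$, and so loses at most $2h\cdot\tau/8$.
\end{proof}

\subsection{The construction}
We can now compare the two exponents. The test on colours used below is a random version of the test on preceding digits in Gabdullin's construction \cite{Gab}. His single digits are replaced by whole schemes.

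\begin{proof}[Proof of Theorem \ref{THMMAIN}]
The first inequality is in Theorem \ref{THMKNOWN}. We know that $\alpha=\alpha_O\ge1/2$, and we let $m\to+\infty$ along a sequence such that $\Gamma(m)=(\log m)^{\alpha+o(1)}$. Choose an admissible family with $\int\max|\tilde g_j|\ge\Gamma(m)/2$.

Let $p=8m$. We sample $G(y,\cdot)*V_m$ at the points $z/p$. This gives $g_j(y)=\sum_{z\in\ZZ/p\ZZ}w(y,z)e(-jz/p)$ for $|j|\le m$, with $\sum_z|w(y,z)|\le3$. Hence there are probability measures $\pi_y$ on $\ZZ/p\ZZ\times\ZZ/4\ZZ$ such that
$$g_j(y)=6\sum_{z,u}\pi_y(z,u)\,i^ue(-jz/p).$$
Choose $j(x)$ and $v(x)\in\ZZ/4\ZZ$ with $\re(i^{v(x)}\tilde g_{j(x)}(x))\ge\frac12\max_j|\tilde g_j(x)|$. Let $\Omega$ be the set of the $\omega=(z,u,j,v)$, so that $h=\log|\Omega|$ is comparable to $\log m$. We set $\mu(y)=\pi_y\otimes\delta_{(j(y),v(y))}$ and
$$k(\omega,\omega')=i^{v+u'}e(-jz'/p),\qquad K(\omega,\omega')=\tfrac12\re\big(k(\omega,\omega')-k(\omega',\omega)\big).$$
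Conjugation being antisymmetric, $\int K(\mu,\tilde\mu)=\re\int k(\mu,\tilde\mu)\ge\Gamma(m)/24$. Proposition \ref{PROPTURNS} applies with $\tau=h^{\alpha-1+o(1)}$. Adding trivial turns, we may assume that every branch of the scheme has exactly $N=\lceil h\tau^{-\kappa}\rceil$ turns. If $\gamma_l$ is the expected gain of the $l$-th one, $\sum_l\gamma_l\ge\tau h/4$.

We use the scheme to label at random the binary words of length $N$. We start from the empty word and from the root. At a node which is not a turn, we move to a random child. At a turn, we choose $i\in\ZZ/4\ZZ$ uniformly. The extensions of the current word by $1$ and by $0$ are sent to the children $i$ and $i+1$, and evolve independently from there. At the end, each word $x$ draws a letter $\omega(x)$ from its terminal measure. Each word follows the law of the scheme. Thus, if $x>y$ first differ at place $l$, then $\EE K(\omega(x),\omega(y))=\gamma_l$.

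Let $t=\lceil\tau^{-\kappa}\rceil$. We cut the first $Nt$ binary digits of $x\in[0,1)$ into $t$ blocks. For each $s\le t$ and each value of the first $s-1$ blocks, we draw independently a labelling of the $s$-th block, a uniform colour in $\{1,\dots,t\}$ and a uniform phase in $\ZZ/p\ZZ$. This defines $\omega_s(x)$, $c_s(x)$ and $r_s(x)$. Put
$$\mathbf K(x,y)=\prod_{s;\ c_s(x)=c_s(y)}k(\omega_s(x),\omega_s(y))\ \overline{k(\omega_{s-1}(x),\omega_{s-1}(x))}\ e\Big(\frac{r_s(y)-r_s(x)}p\Big),$$
the middle factor being $1$ for $s=1$.

Suppose that $x$ and $y$ first differ in the block $s$. The factors of index at most $s$ are all present, and their product is $k(\omega_s(x),\omega_s(y))$. At each later index, the colours differ with probability $1-1/t$; when they agree, the phase has mean zero. Hence
$$\EE\,\mathbf K(x,y)=(1-1/t)^{t-s}\,\EE\,k(\omega_s(x),\omega_s(y)).$$
The integral of $\cot\pi(x-y)$ over the pairs $x>y$ which first differ at place $g$ is $\frac{\log2}\pi+O(2^{-g})$. The pairs whose first $Nt$ digits agree contribute nothing to the principal value below. Consequently
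$$\EE\re\int_\TT\mathrm{p.v.}\!\int_\TT\mathbf K(x,y)\cot\pi(x-y)\,dy\,dx\ge ct\sum_l\gamma_l-C\ge ct\tau h.$$
We fix a realization for which the double integral is at least this large.

Each factor of $\mathbf K$ has the form $e((-jz'+a(x)+b(y))/p)$, where $j$ and $a$ are integers depending on $x$, and $z'$ and $b$ integers depending on $y$. We reserve three coordinates for each pair (block, colour), and we let each point have zero coordinates outside its own colours. In this way
$$\mathbf K(x,y)=e(-u(x)\cdot z(y)),\qquad u(x)\in\{0,\dots,p-1\}^d,\quad z(y)\in\TT^d,\quad d=3t^2.$$
By Lemma \ref{LEMCODE}, the function $R_{z(y)}(\theta)$ defines an admissible family $(g_j')_{|j|\le m'}$, with $m'=(4dp)^d$, such that $\int\max|\tilde g_j'|\ge ct\tau h$. Its members are constant on $2^{Nt}$ equal arcs. Lemma \ref{LEMAP} yields
$$t\tau h\le CA(n,1)\log\log n,\qquad\log n\le C\big(Nt+t^2\log(tp)\big)\le Ct^2h.$$
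By (\ref{EQSTEIN}), $A(n,1)\le(\log n)^{\alpha_H+o(1)}$. Since $\tau h=h^{\alpha+o(1)}$ and $t=h^{\theta+o(1)}$ with $\theta=\kappa(1-\alpha)$, we obtain $\alpha+\theta\le\alpha_H(1+2\theta)$. This reads
$$\alpha-\frac12\le(1+2\theta)\Big(\alpha_H-\frac12\Big),$$
which is the desired inequality with $C_0=2\kappa$.
\end{proof}

\end{document}
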